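\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[fleqn,leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{alphatheorem}{Theorem}
\newtheorem{alphaassumption}[alphatheorem]{Assumption}
\renewcommand\thealphatheorem{\Alph{alphatheorem}}

\DeclareMathOperator\chern{c}
\DeclareMathOperator\chow{CH}
\DeclareMathOperator\degeneracy{D}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\id{id}
\DeclareMathOperator\im{im}
\DeclareMathOperator\source{s}
\DeclareMathOperator\target{t}
\DeclareMathOperator\todd{td}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cO{\mathcal{O}}
\newcommand\cU{\mathcal{U}}
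\newcommand\cW{\mathcal{W}}
\newcommand\normal{\mathrm{N}}
\newcommand\tangent{\mathrm{T}}
\newcommand\Rst{R^{\mathrm{st}}}

\title{On the point class of quiver moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a simpler proof of the theorem of Belmans--Franzen
  which describes a point of a fine quiver moduli space as a degeneracy locus
  and computes its class in the integral Chow ring.
  The diagonal lifts to a projective bundle, where it is the zero locus of a tautological section.
  This section is transverse because on pairs of representations it pulls back to $(M,N)\mapsto M-N$.
  Its top Chern class gives the point class,
  and the normal bundle of its zero locus gives the Todd class.
\end{abstract}

\tableofcontents

\section{Introduction}

King--Walter \cite[Theorem~3]{KW}, following Ellingsrud--Str\o mme \cite{ES},
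proved that the Chern classes of the universal representation
generate the Chow ring of a fine moduli space of representations of an acyclic quiver.
Franzen \cite{Franzen} found the relations over~$\mathbb{Q}$.
To evaluate integrals and Euler characteristics
one also has to write the class of a point and the Todd class in these generators,
which was done by Belmans--Franzen \cite[Theorems~B and~C]{BF}.

The purpose of this article is to give a simpler proof of their point class theorem.
It rests on one observation:
the standard linear map whose kernel is~$\Hom_{kQ}(M,N)$ sends the identity to~$M-N$.
The Todd class comes out as a by-product.

\paragraph{Setup}
We work over an algebraically closed field~$k$ of any characteristic,
and Chow rings have integer coefficients (rational ones for Todd classes).
The hypotheses are those of \cite{BF}.

\begin{alphaassumption}
  \label{assumption:standing}
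  The quiver~$Q=(Q_0,Q_1)$ has no oriented cycles,
  and the dimension vector~$\mathbf{d}$ is coprime for the stability parameter~$\theta$:
  we have~$\theta(\mathbf{d})=0$,
  and~$\theta(\mathbf{d}')\neq0$ whenever~$0\lneqq\mathbf{d}'\lneqq\mathbf{d}$.
\end{alphaassumption}

We write~$X$ for the moduli space of $\theta$-stable representations of dimension vector~$\mathbf{d}$,
which we take to be non-empty, $n$ for its dimension, and~$\cU$ for a universal representation.
On~$X\times X$, with projections~$p_1,p_2$, there is the \emph{tautological morphism}
\begin{equation}
  \label{equation:sigma}
  \begin{aligned}
    \sigma\colon\cE=\bigoplus_{i\in Q_0}\cU_i^\vee\boxtimes\cU_i
    &\longrightarrow
    \cF=\bigoplus_{a\in Q_1}\cU_{\source(a)}^\vee\boxtimes\cU_{\target(a)},\\
    (f_i)_i&\longmapsto
    \bigl(f_{\target(a)}\circ p_1^*\cU_a-p_2^*\cU_a\circ f_{\source(a)}\bigr)_a.
  \end{aligned}
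\end{equation}
Let~$e=\sum_id_i^2$ and~$r=\sum_ad_{\source(a)}d_{\target(a)}$ be the ranks of~$\cE$ and~$\cF$.
We denote by~$\degeneracy_{e-1}$ the subscheme defined by the $e\times e$ minors of a morphism,
and by~$\{-\}_m$ the component of degree~$m$ of a class.

\begin{alphatheorem}[Belmans--Franzen]
  \label{theorem:point-class}
  Let~$x_0\in X$ be a closed point,
  and define~$j_1,j_2\colon X\to X\times X$ by~$j_1(x)=(x,x_0)$ and~$j_2(x)=(x_0,x)$.
  \begin{enumerate}
    \item
      Both~$\degeneracy_{e-1}(j_1^*\sigma)$ and~$\degeneracy_{e-1}(j_2^*\sigma)$
      are equal, as schemes, to the reduced point~$\{x_0\}$.
    \item
      In~$\chow^n(X)$ we have
      \begin{equation}
        \label{equation:point-class}
        [x_0]
        =\left\{\frac{\prod_{a\in Q_1}\chern(\cU_{\source(a)}^\vee)^{d_{\target(a)}}}
                     {\prod_{i\in Q_0}\chern(\cU_i^\vee)^{d_i}}\right\}_n
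        =\left\{\frac{\prod_{a\in Q_1}\chern(\cU_{\target(a)})^{d_{\source(a)}}}
                     {\prod_{i\in Q_0}\chern(\cU_i)^{d_i}}\right\}_n.
      \end{equation}
  \end{enumerate}
\end{alphatheorem}

We prove this in Section~\ref{subsection:points},
by pushing forward the zero locus of a section of a vector bundle on~$\mathbb{P}(\cE)$.
The normal bundle of the same zero locus gives the second formula.

\begin{alphatheorem}[Belmans--Franzen]
  \label{theorem:todd-class}
  The Todd class of~$X$ is
  \begin{equation}
    \todd_X=
    \frac{\prod_{a\in Q_1}\todd(\cU_{\source(a)}^\vee\otimes\cU_{\target(a)})}
         {\prod_{i\in Q_0}\todd(\cU_i^\vee\otimes\cU_i)}.
  \end{equation}
\end{alphatheorem}

This is shown in Section~\ref{subsection:todd-class}.
It already has a short proof, by descending the Euler sequence of the quotient construction
(see \cite[\S4.1]{FRS} and \cite[\S4.2]{BF}).
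Ours is of about the same length,
and its merit is only that it needs no further input on quiver moduli.

\paragraph{On the tautological section}
Schur's lemma shows that~$\sigma$ drops rank exactly along the diagonal,
so the real content of Theorem~\ref{theorem:point-class} is that it does so with multiplicity one.
The proof in \cite[\S4.1]{BF} works on the degeneracy scheme before it is known to be reduced.
It shows that the kernel of~$\sigma$ is a line subbundle there,
turns this into an isomorphism of families,
and appeals to the functor of points of~$X$.
The class is then found from the dimension formula for~$X$ and the Thom--Porteous formula.

We replace these steps by the fact that subtraction in a vector space has surjective derivative,
see Proposition~\ref{proposition:transverse}.
The proof uses neither the functor of points, nor the dimension formula, nor Thom--Porteous,
nor any description of the tangent spaces of~$X$.
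About~$X$ and~$\cU$ we need only the properties in Section~\ref{subsection:universal},
which are part of their construction.
Degeneracy loci play no role in the proof of \eqref{equation:point-class},
and the first part of the theorem takes one row reduction.

\paragraph{On earlier work}
Computing the diagonal from~$\sigma$ is the method of \cite[Lemma~2.4]{ES} and \cite[\S1]{KW},
and the formula \eqref{equation:diagonal} for its class is theirs.
Replacing a morphism of bundles by a section on a projective bundle is classical:
it is how one proves the simplest case of Thom--Porteous, cf.~\cite[\S14.4]{Fulton}.
Cutting out a diagonal by a section goes back at least to Beilinson \cite{Beilinson}.
It was used by Nakajima \cite[\S7]{Nakajima} for framed quiver varieties,
and by Kononov--Lim--Moreira--Pi \cite{KLMP} for moduli of pairs.
When all~$d_i=1$ a point is the zero locus of a section on~$X$ itself,
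by an argument of Franzen recorded in \cite[\S3.2]{Zhang}.
The contribution of this article is the transversality argument,
which we have not seen used for these theorems.

\section{Quiver moduli and transverse sections}

\subsection{The universal representation}
\label{subsection:universal}

Choose vector spaces~$U_i$ of dimension~$d_i$.
The representations of~$Q$ on them form the vector space
\begin{equation}
  R=\bigoplus_{a\in Q_1}\Hom(U_{\source(a)},U_{\target(a)}).
\end{equation}
Write~$\theta(M)$ for the value of~$\theta$ on the dimension vector of~$M$.
Then~$M\in R$ is \emph{stable} if~$\theta(M')<0$ for all subrepresentations~$0\neq M'\subsetneq M$.
The stable representations form an open subset~$\Rst\subseteq R$.
It carries a family~$U$ of representations on the trivial bundles with fibers~$U_i$,
whose fiber at~$M$ is~$M$.

Under Assumption~\ref{assumption:standing}, King's construction \cite{King}
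(see in particular Propositions~4.3 and~5.3 there, and the survey \cite[\S3.5]{Reineke})
provides the following.
\begin{enumerate}
  \item[(a)]
    A smooth projective variety~$X$ and a surjective morphism~$\pi\colon\Rst\to X$,
    such that~$\pi(M)=\pi(N)$ if and only if~$M\cong N$.
  \item[(b)]
    A representation~$\cU$ of~$Q$ in vector bundles on~$X$, with an isomorphism~$\pi^*\cU\cong U$.
\end{enumerate}
Twisting~$\cU$ by a line bundle preserves~(b),
as line bundles on an open subset of an affine space are trivial.
So the normalization of~$\cU$ is irrelevant in what follows.
We recall Schur's lemma.

\begin{lemma}
  \label{lemma:schur}
  For closed points~$x,y\in X$ the space~$\Hom_{kQ}(\cU(x),\cU(y))$
  is~$k\cdot\id$ if~$x=y$, and zero otherwise.
\end{lemma}

\begin{proof}
  Let~$f\colon\cU(x)\to\cU(y)$ be a non-zero morphism.
  The numbers~$\theta(\ker f)$ and~$\theta(\im f)$ are non-positive and add up to zero, so both vanish.
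  By stability~$f$ is surjective, hence an isomorphism, and~$x=y$ by (a) and~(b).
  If~$\lambda$ is an eigenvalue of~$f$, then~$f-\lambda\id$ is not an isomorphism, so it is zero.
\end{proof}

\subsection{Two facts from intersection theory}

A section~$\tau$ of a vector bundle~$\cW$ of rank~$r$ on a smooth variety~$Y$
has a derivative~$\tangent_yY\to\cW(y)$ at each of its zeros~$y$,
which can be computed in any local trivialization.
It is \emph{transverse} if all these derivatives are surjective.
In that case the Jacobian criterion shows that the zero scheme~$Z$ is smooth of codimension~$r$,
and that the derivative identifies~$\normal_{Z/Y}$ with~$\cW|_Z$.
By \cite[Example~3.2.16]{Fulton} we then have
\begin{equation}
  \label{equation:top-chern}
  [Z]=\chern_r(\cW).
\end{equation}

Next, let~$p\colon\mathbb{P}(\cE)\to Y$ be the bundle of lines in a vector bundle of rank~$e$,
and let~$h=\chern_1(\cO(1))$.
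Then
\begin{equation}
  \label{equation:segre}
  p_*(h^{e-1+m})=\{\chern(\cE)^{-1}\}_m
\end{equation}
for all~$m\geq1-e$, both sides being zero if~$m<0$.
In \cite[\S3.1, \S3.2]{Fulton} this is how Chern classes are defined.

\section{The tautological section}

Let~$p\colon P=\mathbb{P}(\cE)\to X\times X$, with~$\cE$ as in \eqref{equation:sigma}.
The composition
\begin{equation}
  \cO(-1)\hookrightarrow p^*\cE\xrightarrow{p^*\sigma}p^*\cF
\end{equation}
is a section~$\tau$ of~$\cW=p^*\cF\otimes\cO(1)$, which we call the \emph{tautological section}.
The identity of~$\cU$ is a nowhere vanishing section of~$\Delta^*\cE$,
where~$\Delta\colon X\to X\times X$ is the diagonal.
It lifts~$\Delta$ to a closed immersion
\begin{equation}
  \delta\colon X\to P:x\mapsto(x,x,[\id]),
\end{equation}
and trivializes~$\delta^*\cO(-1)$.
Both theorems are consequences of the next statement.

\begin{proposition}
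  \label{proposition:transverse}
  The section~$\tau$ is transverse, and its zero scheme is~$\delta(X)$.
\end{proposition}

\begin{proof}
  By \eqref{equation:sigma}, $\tau$ vanishes at a closed point~$(x,y,[f])$
  if and only if~$f$ is a morphism of representations~$\cU(x)\to\cU(y)$.
  So its zeros are the points of~$\delta(X)$, by Lemma~\ref{lemma:schur}.

  By~(b), the pullbacks of~$\cE$ and~$\cF$ to~$\Rst\times\Rst$
  are the trivial bundles with fibers~$\bigoplus_i\End(U_i)$ and~$R$.
  The constant section~$\id$ of the former defines a morphism
  \begin{equation}
    \iota\colon\Rst\times\Rst\to P:(M,N)\mapsto(\pi(M),\pi(N),[\id])
  \end{equation}
  and trivializes~$\iota^*\cO(-1)$.
  Thus~$\iota^*\tau$ is a function with values in~$R$,
  and putting~$f=\id$ in \eqref{equation:sigma} gives
  \begin{equation}
    (\iota^*\tau)(M,N)=M-N.
  \end{equation}
  The derivative of this function at~$(N,N)$ is surjective.
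  By the chain rule it factors through the derivative of~$\tau$ at~$\iota(N,N)=\delta(\pi(N))$,
  which is therefore surjective too.
  As~$\pi$ is onto, $\tau$ is transverse.
  In particular its zero scheme is reduced, so it equals~$\delta(X)$.
\end{proof}

The variety~$P$ has dimension~$2n+e-1$, and~$\delta(X)$ has codimension~$r$ in it.
Hence
\begin{equation}
  \label{equation:dimension}
  r=e-1+n.
\end{equation}

\section{Identities in the Chow ring}

\subsection{The point class}
\label{subsection:points}

\begin{proof}[Proof of Theorem~\ref{theorem:point-class}]
  We start with the second part.
  We have~$\chern_r(\cW)=\sum_{m=0}^rp^*\chern_m(\cF)\,h^{r-m}$ by the splitting principle.
  So Proposition~\ref{proposition:transverse}, the projection formula,
  and \eqref{equation:top-chern}, \eqref{equation:segre}, \eqref{equation:dimension} give
  \begin{equation}
    \label{equation:diagonal}
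    [\Delta(X)]
    =p_*[\delta(X)]
    =p_*\chern_r(\cW)
    =\sum_{m=0}^r\chern_m(\cF)\,p_*(h^{e-1+n-m})
    =\{\chern(\cF)/\chern(\cE)\}_n.
  \end{equation}
  Each of~$j_1$ and~$j_2$ meets the diagonal transversally, and only at~$x_0$,
  so the left-hand side pulls back to~$[x_0]$.
  On the right-hand side we use
  \begin{equation}
    \begin{aligned}
      j_1^*\cE&\cong\bigoplus_i(\cU_i^\vee)^{\oplus d_i},
      &\qquad j_1^*\cF&\cong\bigoplus_a(\cU_{\source(a)}^\vee)^{\oplus d_{\target(a)}},\\
      j_2^*\cE&\cong\bigoplus_i\cU_i^{\oplus d_i},
      &\qquad j_2^*\cF&\cong\bigoplus_a\cU_{\target(a)}^{\oplus d_{\source(a)}},
    \end{aligned}
  \end{equation}
  and the Whitney formula yields the two expressions in \eqref{equation:point-class}.

  For the first part it suffices to show that~$\degeneracy_{e-1}(\sigma)=\Delta(X)$ as schemes,
  because minors commute with pullback along~$j_1$ and~$j_2$.
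  By Lemma~\ref{lemma:schur} the rank of~$\sigma$ is~$e$ off the diagonal and~$e-1$ on it.
  Near a point of the diagonal, row and column operations thus bring~$\sigma$ into the form
  \begin{equation}
    \begin{pmatrix}\mathrm{I}_{e-1}&0\\0&g\end{pmatrix},
  \end{equation}
  where~$g$ is a column of functions~$g_1,\ldots,g_n$.
  These generate the ideal of~$\degeneracy_{e-1}(\sigma)$.
  In the corresponding chart~$[z_1:\ldots:z_{e-1}:1]$ of~$P$
  we have~$\tau=(z_1,\ldots,z_{e-1},g_1,\ldots,g_n)$.
  So~$\degeneracy_{e-1}(\sigma)$ is locally isomorphic to the zero scheme of~$\tau$,
  and is reduced by Proposition~\ref{proposition:transverse}.
\end{proof}

\subsection{The Todd class}
\label{subsection:todd-class}

\begin{proof}[Proof of Theorem~\ref{theorem:todd-class}]
  The smooth morphism~$p$ maps~$\delta(X)$ isomorphically onto~$\Delta(X)$.
  Its relative tangent bundle~$\tangent_p$ therefore fits in an exact sequence
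  \begin{equation}
    0\to\delta^*\tangent_p\to\normal_{\delta(X)/P}\to\normal_{\Delta(X)/X\times X}\to0
  \end{equation}
  of vector bundles on~$X$.
  The last term is~$\tangent_X$.
  As~$\delta^*\cO(1)$ is trivial,
  the middle term is~$\delta^*\cW\cong\Delta^*\cF$ by Proposition~\ref{proposition:transverse}.
  For the same reason the standard isomorphism~$\tangent_p\cong(p^*\cE/\cO(-1))\otimes\cO(1)$
  identifies the first term with~$\Delta^*\cE/\cO_X$.
  We obtain the exact sequence
  \begin{equation}
    0\to\cO_X
    \to\bigoplus_{i\in Q_0}\cU_i^\vee\otimes\cU_i
    \to\bigoplus_{a\in Q_1}\cU_{\source(a)}^\vee\otimes\cU_{\target(a)}
    \to\tangent_X\to0,
  \end{equation}
  and the formula follows from the multiplicativity of~$\todd$.
\end{proof}

\begin{remark}
  Only (b), Schur's lemma, and (a) without projectivity were used.
  Both theorems thus hold for the moduli space of stable representations of any finite quiver,
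  as soon as~$\mathbf{d}$ is indivisible.
  If this space is not projective the class of a point may of course be zero.
\end{remark}

\section{On projective space}

We end with the quiver having~$m\geq2$ arrows from vertex~$1$ to vertex~$2$,
with~$\mathbf{d}=(1,1)$ and~$\theta=(1,-1)$.
Here~$X=\mathbb{P}^{m-1}$, and we can take~$\cU_1=\cO_X$ and~$\cU_2=\cO_X(1)$.
If~$H$ is the hyperplane class, then Theorem~\ref{theorem:point-class} reads
\begin{equation}
  [x_0]=\{(1-H)^{-1}\}_{m-1}=\{(1+H)^{m-1}\}_{m-1}=H^{m-1},
\end{equation}
and Theorem~\ref{theorem:todd-class} gives the familiar~$\todd_X=(H/(1-\mathrm{e}^{-H}))^m$.
For~$m\geq3$ the classes~$(1-H)^{-1}$ and~$(1+H)^{m-1}$ differ in degree one.
So the equality between the two quotients displayed in \cite[Theorem~B]{BF}
is to be read after projecting to degree~$\dim X$, as in \eqref{equation:point-class}.

\end{document}
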